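# A proof of Yoshihara's conjecture on the number of Galois points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an irreducible plane curve of degree at least four in characteristic zero has at most four inner and at most three outer Galois points, as conjectured by Yoshihara. The curve may have arbitrary singularities. We also determine all curves with three outer Galois points.

## 1. Introduction

Let $C\subset\mathbb P^2$ be an irreducible curve of degree $d\ge3$ and geometric genus $g$ over an algebraically closed field of characteristic zero. A point $P$ is a *Galois point* if projection from $P$ induces a Galois extension of function fields. It is *inner* if it is a smooth point of $C$, and *outer* if $P\notin C$. Let $\delta(C)$ and $\delta'(C)$ be the numbers of inner and outer Galois points. Yoshihara conjectured that
$$\delta(C)\le4\quad\text{and}\quad\delta'(C)\le3\qquad\text{whenever } d\ge4;$$
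see [F2, Conjecture 1.1].

**Previous results.** For smooth curves the conjecture is a theorem of Miura and Yoshihara [MY, Y1].

For singular curves, the outer bound was proved by Duyaguit and Miura for $g\ge1$ and $d$ prime [DM], by Yoshihara for $g=0$ and $d\ne12,24,60$ [Y2], and by Fukasawa for $g\ge1$ and $\gcd(d,6)=1$ [F2]. Fukasawa [F3] later showed that a curve of positive genus with three *non-collinear* outer Galois points is a Fermat curve. This left collinear points in positive genus, and three degrees in genus zero.

Less was known about inner points. For $g\ge1$ and $d$ even, Fukasawa [F2] proved $\delta\le5$, with $\delta\le4$ if $g<2d-4$ and $\delta\le3$ if $3\nmid d-1$. He also proved $\delta+\delta'\le2$ when $g\ge1$ and $C$ has a singular branch. The general bounds of [F1] grow with the degree. Korchmáros, Lia and Timpanella [KLT] determined the groups generated by the Galois groups of two inner points, assuming that each Galois group fixes its point.

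We prove the full conjecture.

**Theorem A.** *If $d\ge3$, then $\delta'(C)\le3$. Equality holds if and only if $C$ is projectively equivalent to the Fermat curve $Z_1^d+Z_2^d+Z_3^d=0$ or to the rational curve $\Lambda_d$ parametrized by $t\mapsto(t^d:(t+1)^d:1)$.*

**Theorem B.** *If $d\ge4$, then $\delta(C)\le4$.*

Theorem B is sharp: the quartic $Z_1^3Z_3+Z_2^4+Z_3^4=0$ has four inner Galois points [MY, Y1].

**Method.** Our setting resembles that of Grundhöfer, Stroppel and Van Maldeghem [GSV] on translations of unitals, and we use an orbit count as in their paper in the last case of §6.4. A translation fixes every block through its centre, so translations with two different centres act on the joining block. Their semiregularity yields transitivity, and a theorem on permutation groups then constrains the geometry. The Galois group of a Galois point likewise preserves the fibre over every line through that point.

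In [GSV] the permutation-group theorem is Hering's, whose work is also used in [KLT]. Here point stabilizers are cyclic, and we use Lucchini's theorem. The orbit structure on the joining line appears in Fukasawa's criterion for two Galois points (see [FS, KLT]). Fukasawa and Speziali [FS] used Lucchini's theorem to show that the action on the line joining two outer points has a kernel. We show that this kernel consists of collineations, and deduce that the Galois points are centres of homologies. For inner points we combine orbit counting on joining lines with genus bounds and with a count of flexes as in [F2].

**Quoted results.** Besides standard facts about curves and finite groups, we use the following.

* **Lucchini's theorem** [L]. If $S$ is a proper cyclic subgroup of a finite group $G$, with core $N$, then $|S:N|<|G:S|$.
* **Castelnuovo's bound** [ACGH, III.2]. A nondegenerate irreducible curve of degree $n$ in $\mathbb P^r$ has geometric genus at most $\binom M2(r-1)+M\varepsilon$, where $n-1=M(r-1)+\varepsilon$ and $0\le\varepsilon<r-1$. For $r=3$ this is at most $(n-2)^2/4$.
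* **Small Hurwitz groups** [C]. If a curve of genus $2\le g\le7$ has $84(g-1)$ automorphisms, then either $g=3$, or $g=7$ and the group is $\mathrm{PSL}_2(8)$.

By the Lefschetz principle we work over $\mathbb C$.

## 2. The line joining two Galois points

Let $\varphi:X\to C$ be the normalization. We identify smooth points of $C$ with their preimages. The Galois group $G_P$ of a Galois point $P$ is a subgroup of $\operatorname{Aut}X$. The fibre of the projection corresponding to a line $\ell\ni P$ is $\varphi^*\ell$ if $P$ is outer, and $\varphi^*\ell-P$ if $P$ is inner. Each fibre is a single $G_P$-orbit, counted with multiplicity equal to the order of a stabilizer.

We use three facts throughout.

* A finite group fixing a point of $X$ acts faithfully on its tangent space, and so is cyclic. If $g\ge1$, point stabilizers in $\operatorname{Aut}X$ are finite.
* If $P\ne P'$, then $G_P\cap G_{P'}=1$, since the two projections generate $\mathbb C(X)$.
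* A collineation preserving $C$ permutes the Galois points of each kind. If it fixes $P$, it normalizes $G_P$.

For Galois points $P_i,P_j$, write $G_i=G_{P_i}$ and $\Omega_{ij}=\varphi^{-1}(P_iP_j)$. When considering a pair $P_1,P_2$, put
$$G=\langle G_1,G_2\rangle,\qquad \Omega=\Omega_{12},\qquad \Omega^\circ=\Omega\setminus\{P_1,P_2\}.$$
Choose affine coordinates with $P_1P_2$ at infinity, such that the lines $x=\text{const}$ pass through $P_1$ and the lines $y=\text{const}$ pass through $P_2$. Thus $x$ is $G_1$-invariant and $y$ is $G_2$-invariant.

**Lemma 1.** *Suppose that $P_1,P_2$ are inner and $d\ge4$, or that they are outer and $G$ is finite.*

*(a) The divisor $\varphi^*(P_1P_2)$ is reduced, and $G_i$ acts regularly on $\Omega\setminus\{P_i\}$.*

*(b) Let $Q\in\Omega^\circ$, and suppose that its stabilizer $S$ in $G$ is finite. Then $|S\cap G_2G_1|\ge|\Omega^\circ|$. The values of $z=y/x$ on $\Omega^\circ$ are distinct and have the same absolute value. In particular, $\varphi$ is injective on $\Omega$.*

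*Proof.* (a) Put $D=\varphi^*(P_1P_2)$. In the outer case, the multiplicity of a point in $D$ is the order of its stabilizer in both $G_1$ and $G_2$. These stabilizers lie in one cyclic group. They are therefore equal, and hence trivial.

In the inner case, let $\alpha_i$ be the multiplicity of $P_i$ in $D$. All nonzero coefficients of $D-P_1$ equal $\alpha_2$, so $\alpha_1\in\{1,\alpha_2+1\}$. Symmetrically, $\alpha_2\in\{1,\alpha_1+1\}$. Thus $\alpha_1+\alpha_2\le3<d$, and $D$ contains a third point. Its multiplicity equals both $\alpha_1$ and $\alpha_2$, which forces $\alpha_1=\alpha_2=1$.

(b) For $a\in\Omega^\circ$, let $\sigma_a\in G_1$ and $\tau_a\in G_2$ send $Q$ to $a$. The elements $\gamma_a=\tau_a^{-1}\sigma_a$ lie in $S$, and they are distinct because $G_1\cap G_2=1$. They therefore act on the tangent space at $Q$ by distinct roots of unity $\lambda_a$. Both $x$ and $y$ have simple poles at $Q$, so
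$$z(a)=\frac{y\circ\sigma_a}{x}(Q)=\frac{y\circ\gamma_a}{x}(Q)=\lambda_a^{-1}z(Q),\qquad z(Q)\ne0,\infty. \qquad\blacksquare$$

## 3. Proof of Theorem A

Let $P_1,P_2$ be outer Galois points. Both $G_1$ and $G_2$ act transitively on $\Omega$.

**Lemma 2.** *If $G$ is infinite, then $G_1$ and $G_2$ are cyclic and $C$ is projectively equivalent to $\Lambda_d$.*

*Proof.* Infinitely many automorphisms fix $\Omega$ pointwise, so $X=\mathbb P^1$ and $|\Omega|\le2$. If $\Omega=\{0,\infty\}$, both groups contain the rotations of order dividing $d/2>1$, which is impossible.

We may thus take $\Omega=\{\infty\}$. Then $G_1,G_2$ are rotation groups of order $d$ with distinct centres, say $0$ and $-1$. The functions $x$ and $y$ are affine functions of $t^d$ and $(t+1)^d$, respectively. ∎

**Proposition 3.** *If $G$ is finite, then after a translation of coordinates there is a root of unity $\zeta\ne1$ such that $(x,y)\mapsto(x,\zeta y)$ and $(x,y)\mapsto(\zeta x,y)$ preserve $C$.*

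*Proof.* By Lemma 1, $|\Omega|=d$. Let $S$ be the stabilizer in $G$ of a point of $\Omega$, and let $N$ be the kernel of the action on $\Omega$. Lucchini's theorem gives
$$|G:G_2N|=|S:N|<d=|G_1|.$$
Hence there is an element $1\ne\sigma\in G_1\cap G_2N$. In particular $N\ne1$.

For $Q\in\Omega$, let $\psi_Q$ be the faithful character by which $N$ acts on the leading coefficient of a simple pole at $Q$. Partition $\Omega$ into sets $\Omega_1,\dots,\Omega_r$ according to this character. Since $N$ is normal, $G$ permutes these sets transitively. Each therefore has $d/r$ points.

The group $N$ acts on the space of functions with at most simple poles on $\Omega$ and no other poles. An eigenfunction with character $\psi$ can have a pole at $Q$ only if $\psi=\psi_Q$. Decomposing into eigenfunctions gives
$$x=x_0+x_1+\dots+x_r,\qquad y=y_0+y_1+\dots+y_r,$$
where $x_0,y_0$ are constants and $x_j,y_j$ have pole divisor $\Omega_j$.

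For $j\ge1$, the functions $x_j,y_j$ have nontrivial character. They therefore vanish at every fixed point of $N$ where they are regular, and in particular on $\Omega\setminus\Omega_j$. Counting zeros gives $d-d/r\le d/r$, so $r\le2$.

If $r=2$, then $x_1,y_1,1/x_2,1/y_2$ all have divisor $\Omega_2-\Omega_1$. Then $\mathbb C(X)=\mathbb C(x,y)=\mathbb C(x_1)$, although $x_1$ has degree $d/2>1$. Hence $r=1$. Every element of $N$ is thus of the form $(x,y)\mapsto(\zeta x+a,\zeta y+b)$.

Write $\sigma=\tau\kappa$ with $\tau\in G_2$ and $\kappa\in N$. Then $x\circ\sigma=x$ and $y\circ\sigma=y\circ\kappa=\zeta y+b$. Since $\sigma$ is nontrivial of finite order, $\zeta\ne1$. Move the centre of $\kappa$ to the origin. The required maps are $\sigma$ and $\kappa\sigma^{-1}$. ∎

*Proof of Theorem A.* The three coordinate vertices are outer Galois points of both the Fermat curve and $\Lambda_d$.

First let $C=\Lambda_d$. The Wronskian of $1,t^d,(t+1)^d$ is a nonzero multiple of $t^{d-2}(t+1)^{d-2}$. Hence $W=\{0,-1,\infty\}$ is the set of points where some line has contact at least three. The tangents there are the coordinate lines.

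Let $P_1$ be the vertex whose group consists of the maps $t\mapsto\zeta t$. No nontrivial such map preserves $W$, so none is induced by a collineation. By Proposition 3 and Lemma 2, any other outer Galois point $P$ has cyclic group. The two fixed points of $G_P$ lie in $W$, and $P$ is the intersection of their tangents. So $P$ is a vertex, and $\delta'(\Lambda_d)=3$.

Now suppose that $\delta'(C)\ge3$ and that $C$ is not equivalent to $\Lambda_d$. By Lemma 2, Proposition 3 applies to every pair of outer Galois points.

Let $P$ be one of these points. The collineations that preserve $C$ and fix every line through $P$ form a subgroup of $G_P$. They act on the affine plane of lines missing $P$ by maps $v\mapsto\lambda v+b$, and a finite group of such maps has a fixed point. They are therefore homologies with a common axis $\ell_P$, and $P\notin\ell_P$. By Proposition 3, this group is nontrivial and $\ell_P$ contains every other outer Galois point.

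Consequently $\ell_{P_1}\ne\ell_{P_2}$, and the only possible third point is $P_3=\ell_{P_1}\cap\ell_{P_2}$. This proves $\delta'(C)=3$.

In the coordinates of Proposition 3, $P_3$ is the origin. The map $(x,\zeta y)$ fixes the line $P_2P_3$ pointwise, and so fixes $\Omega_{23}$ pointwise by Lemma 1(b). It normalizes $G_3$, which acts faithfully on $\Omega_{23}$, so it centralizes $G_3$. The same holds for $(\zeta x,y)$.

Thus $G_3$ preserves the fixed point set of $(\zeta x,\zeta y)$ on $X$, which is $\Omega_{12}$. The $d$ points of $\Omega_{12}$ lie on distinct lines through $P_3$, so $G_3$ fixes each of them. Each of these $d$ lines therefore meets $C$ only on $P_1P_2$.

Take $P_1,P_2,P_3$ as coordinate vertices, and let $F$ be the equation of $C$. Then $F-F(0,0,1)Z_3^d$ vanishes on these $d$ lines, so it is a form in $Z_1,Z_2$. By symmetry $F$ has no mixed monomials, and $C$ is a Fermat curve. ∎

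## 4. Inner points: first reductions

For the rest of the paper, let $q=d-1\ge3$ and suppose that $P_1,\dots,P_5$ are distinct inner Galois points. Each $G_i$ has order $q$. We derive a contradiction.

For $a\in X$, let $m_a$ be the multiplicity of the corresponding branch, $T_a$ its tangent line, and $\nu_a>m_a$ its order of contact with $T_a$. Let $e_i(a)$ be the order of the stabilizer of $a$ in $G_i$.

For $a\ne P_i$, we have $e_i(a)=\nu_a$ if $P_i\in T_a$, and $e_i(a)=m_a$ otherwise. Also $e_i(P_i)=\nu_{P_i}-1$. By Lemma 1(a), no line $T_a$ contains two of the $P_i$. This gives the following statement.

**(T)** *Always $e_i(a)\ge m_a$. For a given $a$, the inequality is strict for at most one $i$. In that case $\nu_a\ge e_i(a)$, and $T_a$ is the line through $P_i$ corresponding to the fibre that contains $a$.*

**Lemma 4.** *If $g\ge1$, every $m_a$ equals $1$. If $g=0$, every $m_a$ is at most $2$.*

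*Proof.* The first assertion is due to Fukasawa [F2]. By (T), two of the $G_i$ have stabilizers of order $m_a$ at $a$. For $g\ge1$ these lie in one cyclic group, so they coincide and are trivial.

Let $g=0$ and $m_a\ge2$. Choose a coordinate $t$ on $X$ with $a=\infty$. The stabilizer of $a$ in $G_i$ is a nontrivial group of rotations about some $c_i\in\mathbb C$. By Lemma 1(a), $\Omega_{ij}\subset\mathbb C$, and these rotations preserve $\Omega_{ij}\setminus\{P_i\}$. Summing the points of $\Omega_{ij}$ in two ways gives
$$P_i+qc_i=P_j+qc_j. \tag{1}$$
Translate $t$ so that this common value is zero. Then $P_i=-qc_i$, so the $c_i$ are distinct.

If $m_a\ge3$, the sum of $(t-c_i)^2$ over $\Omega_{ij}\setminus\{P_i\}$ also vanishes. Hence
$$\sum_{t\in\Omega_{ij}}t^2=P_i^2+qc_i^2=q(q+1)c_i^2.$$
By symmetry $c_i^2=c_j^2$ for all $i,j$, which is impossible for five distinct numbers. ∎

Call $a$ a *cusp* if $m_a=2$, and let $k$ be the number of cusps. Put
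$$f_i=\sum_{a\in X}\max(e_i(a)-2,0).$$
Plücker's formula states that $\sum_a(m_a+\nu_a-3)=3(2g-2+d)$. Together with (T) and Lemma 4, it gives
$$f_1+\dots+f_5+k\le3(2g-1+q). \tag{2}$$

If $q$ is prime, Riemann–Hurwitz gives $f_i=\frac{q-2}{q-1}(2g-2+2q)$. For $q\ge5$ this contradicts (2). For $q=3$, inequality (2) reads $5(g+2)\le6g+6$. This requires $g\ge4$, which is impossible for a quartic. Therefore **$q$ is composite**.

## 5. Inner points: genus zero

Here $G_i\subset\mathrm{PGL}_2(\mathbb C)$. A cyclic $G_i$ has $f_i=2(q-2)$. A non-cyclic $G_i$ has three short orbits, and Riemann–Hurwitz gives $f_i=q-4$. Hence (2) yields
$$2q+k\le17,\qquad q\in\{4,6,8\}.$$
For $q=6$ or $8$, inequality (2) also excludes cyclic groups, so all five groups are dihedral.

A dihedral group of order $2n$ has one short orbit of two *poles*, with stabilizers of order $n$. Its other two short orbits have $n$ points each and stabilizers of order $2$. They lie on one circle, the *equator*, which contains neither pole. By (T), each cusp lies in a short orbit of every $G_i$.

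We count singularities of the dual curve. It is rational of degree $2q-k$, and its branch at $a$ has multiplicity $w_a=\nu_a-m_a$. Plücker's formula gives $\sum_a(w_a-1)=3(q-1)-2k$.

For a line $\ell$, define
$$\beta(\ell)=\binom{\sum w_a}{2}-\sum(w_a-1)=\sum_{\{a,a'\}}w_aw_{a'}+\sum\binom{w_a-1}{2},$$
where the sums run over the points $a$ with $T_a=\ell$, or over unordered pairs of distinct such points. Note that $\beta(\ell)\ge0$. Put $\beta_i=\sum_{\ell\ni P_i}\beta(\ell)$.

A point of multiplicity $M$ lowers the genus of a plane curve by at least $\binom M2$. Since no tangent contains two of the $P_i$, the genus formula for the dual curve gives
$$\beta_1+\dots+\beta_5\le b:=\binom{2q-k-1}{2}-3(q-1)+2k. \tag{3}$$
We bound $\beta_i$ from below using (T). In a short orbit with stabilizers of order $e$, the points with $m_a<e$ share a tangent through $P_i$ and satisfy $w_a\ge e-m_a$. Different orbits give different lines.

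**The case $q=8$.** Here $k\le1$ and $b\le84$. Without a cusp, $\beta_i\ge11+6+6$. With one cusp, $\beta_i\ge7+6+6$ or $\beta_i\ge11+6+3$, according as the cusp is a pole or not. Thus $\sum\beta_i\ge95$, contradicting (3).

**The case $q=6$.** Here $k\le5$. Let $s_i\le2$ be the number of poles of $G_i$ that are cusps. Then
$$\beta_i\ge2^{2-s_i}+h(k-s_i),$$
where $h(0),h(1),h(2),h(3)$ are $6,4,2,1$, and $h(j)=0$ for $j\ge4$. Minimizing over $s_i$ gives:

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| lower bound for $\beta_i$ | 10 | 8 | 6 | 4 | 3 | 2 |
| $b$ | 40 | 32 | 25 | 19 | 14 | 10 |

By (3), $k=5$ and every $\beta_i$ equals $2$. Hence every $s_i\ge1$. By (T), a cusp is a pole for at most one group. We can therefore label the cusps $a_1,\dots,a_5$ so that $a_i$ is a pole of $G_i$ and the other four lie on the equator of $G_i$.

The equators of $G_1$ and $G_2$ share $a_3,a_4,a_5$, so they coincide. But $a_1$ lies on the second and not on the first, a contradiction.

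**The case $q=4$.** If $k=0$, then $b=12$. By (2), at most two groups are cyclic. A cyclic group has $\beta_i\ge2$, and a four-group has $\beta_i\ge3$. So $\sum\beta_i\ge13$, contradicting (3).

If $k=1$, then $b=8$. A cyclic group fixes the cusp, so by (T) there is at most one cyclic group. It has $\beta_i\ge1$, and a four-group has $\beta_i\ge2$. So $\sum\beta_i\ge9$, again contradicting (3).

If $k\ge2$, place two cusps at $0$ and $\infty$. At most one $G_i$ contains $t\mapsto-t$, and a cyclic $G_i$ must contain it. Each remaining $G_i$ is a four-group containing $t\mapsto2c_i-t$ for some $c_i\ne0$. Its involution fixing $0$ commutes with this map, and so has fixed points $0$ and $2c_i$.

Apply (1) in the coordinates $t$ and $1/t$. This gives constants $\alpha,\alpha'$, independent of $i$, with
$$P_i+4c_i=\alpha,\qquad \frac1{P_i}+\frac2{c_i}=\alpha'.$$
Thus $(\alpha-P_i)(\alpha'-1/P_i)=8$. At least four of the $P_i$ are then roots of the nonzero polynomial $\alpha't^2-(\alpha\alpha'-7)t+\alpha$, which is impossible.

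This excludes $g=0$.

## 6. Inner points: positive genus

Lemma 1(b) now applies to every pair of inner Galois points. In particular, $\langle G_i,G_j\rangle$ has a point stabilizer of order at least $q-1$.

### 6.1. Genus one

Point stabilizers have order at most $6$, so $q\in\{4,6\}$. Automorphisms of $X$ are affine maps of a complex torus. If two of the $G_i$ had all their linear parts in $\{\pm1\}$, the group they generate would have stabilizers of order at most $2<q-1$. So at least four of the $G_i$ contain an element whose linear part has order at least $3$.

Such a group is cyclic, generated by a rotation of order $q$. For $q=4$ it has two fixed points, and $f_i=4$. For $q=6$ it has one fixed point and two points with stabilizer of order $3$, and $f_i=6$. In both cases $\sum f_i\ge4q>3(q+1)$, contradicting (2).

### 6.2. Two lemmas for $g\ge2$

From now on $g\ge2$, so $\Gamma=\operatorname{Aut}X$ is finite. By Lemma 1(a), all the sets $\Omega_{ij}$ lie in one $\Gamma$-orbit $O$. Let $n$ be the order of a point stabilizer on $O$. Let $E_i$ be the stabilizer of $P_i$ in $G_i$, and put $e_i=|E_i|$. Then
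$$n\ge q-1,\qquad e_i\mid\gcd(n,q).$$
Let $L$ be the divisor class of a line section, and $K$ the canonical class. The group $E_i$ preserves $\varphi^*\ell$ for each line $\ell\ni P_i$, so it preserves $L$.

**Lemma 5.** *No four inner Galois points are collinear. If $q\ge6$, no three are collinear.*

*Proof.* Give three collinear inner Galois points the coordinates $z=\infty,0,1$ on their line. Apply Lemma 1(b) to the pairs $(\infty,0)$ and $(\infty,1)$. The other $q-2$ points of $C$ on the line are distinct and satisfy $|z|=|z-1|=1$. Thus $q=4$, and these points are $\omega=e^{\pi i/3}$ and $\bar\omega$.

If either were also Galois, pairing it with $\infty$ would give $|\omega-\bar\omega|=1$, which is false. ∎

**Lemma 6.** *For each $i$:*

*(a) $2g-2\le(q-2)(e_i+1)$.*

*(b) If $g>(q-1)^2/4$, then $h^0(L)=3$, and each line $P_iP_j$ contains at least $e_i+1$ inner Galois points.*

*Proof.* (a) Take $i=1$, and put $e=e_1$ and $m=q/e$. The pole divisor of $x$ is the regular $G_1$-orbit $F=\Omega_{12}\setminus\{P_1\}$. It is disjoint from the orbit $B=G_1P_1$, which has $m$ points.

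For $\sigma\in G_1$, the function $y\circ\sigma$ has only simple poles, all in $F\cup B$. Exactly one of them lies in $B$, namely $\sigma^{-1}P_1$. Choose one such function for each point of $B$, including $y$ itself. Together with $1$ and $x$, these functions are linearly independent. They map $X$ birationally onto a nondegenerate curve of degree $q+m$ in $\mathbb P^{m+1}$.

Since $q+m-1=em+(m-1)$, Castelnuovo's bound gives
$$g\le\binom e2m+e(m-1)=\frac{q(e+1)}2-e,$$
which is (a).

(b) If $h^0(L)\ge4$, then $X$ has a nondegenerate birational model of degree $q+1$ in $\mathbb P^3$, so $g\le(q-1)^2/4$. Under our hypothesis, the lines therefore cut out the complete system $|L|$. It follows that $E_i$ acts by collineations. The orbit $E_iP_j$ then consists of $e_i$ inner Galois points on $P_iP_j$, all different from $P_i$. ∎

### 6.3. The case $q=4$

Suppose first that $g\ge4$. Lemma 6(a) gives $e_i\ge2$, while Lemmas 5 and 6(b) give $e_i\le2$. So every $e_i=2$, and Lemma 6(a) gives $g=4$.

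By Riemann–Roch, $K-L$ has degree $1$ and $h^0(K-L)=1$. It is thus represented by a unique point of $X$. Both $E_1$ and $E_2$ fix this point, so its cyclic stabilizer contains two distinct involutions. This is impossible.

Now let $g\in\{2,3\}$. Let $F_i\sim L-P_i$ be a fibre of $X\to X/G_i$, and let $R$ be the ramification divisor. Then $K\sim R-2F_i$. We claim that $2R$ is linearly equivalent to a multiple of $F_i$.

For a four-group, $2R$ is the sum of the ramified fibres. For a cyclic group, write $R=3A+B$, where $A$ and $B$ are the sums of the points of index $4$ and $2$. Then $2B$ is a sum of fibres. A Kummer generator $u$ has $G_i$-invariant divisor and odd order at each point of $A$. Hence $\operatorname{div}(u^2)-2A$ is an integer combination of fibres. This proves the claim.

Comparing degrees gives $2K\sim(g-1)(L-P_i)$. Therefore
$$(g-1)P_1\sim(g-1)P_2.$$
This is impossible for $g=2$. For $g=3$, it shows that $X$ is hyperelliptic and that $P_1$ is one of its eight Weierstrass points, so $|O|\le8$. But by Lemma 5 there are two distinct lines $P_1P_j$. Together they give nine points of $O$, a contradiction.

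### 6.4. The case $q\ge6$

By Lemma 5, the ten lines $P_iP_j$ are distinct, and each $\Omega_{ij}$ has $q-1$ points other than $P_1,\dots,P_5$. Such a point belongs to at most two of the sets $\Omega_{ij}$, since their index pairs must be disjoint. There are $15$ choices of two disjoint index pairs, and by Lemma 1(b) the corresponding sets share at most one point. Thus
$$|O|\ge5+10(q-1)-15=10(q-2). \tag{4}$$

Put $\rho=(2g-2)/|O|>0$. Let $g_0$ be the genus of $X/\Gamma$, and let $n_1,\dots,n_s$ be the ramification indices of the short $\Gamma$-orbits other than $O$. Riemann–Hurwitz gives
$$\rho=n\theta-1,\qquad \theta=2g_0-1+\sum_{j=1}^s\Bigl(1-\frac1{n_j}\Bigr).$$
The only positive value of $\theta$ below $1/4$ is $1/6$, attained for $g_0=0$ and indices $(2,3)$. Hence
$$\rho\ge\frac n4-1,\qquad\text{or}\qquad \rho=\frac n6-1\ \text{ with } n\ge7. \tag{5}$$

**Case 1: some $e_i=1$.** Lemma 6(a) and (4) give $g\le q-1$ and $\rho\le1/5$. Since $n\ge q-1\ge5$, alternative (5) forces $n=7$ and $\rho=1/6$. Thus $|\Gamma|=84(g-1)$ and $g\le q-1\le7$.

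Also $12(g-1)=|O|\ge40$, so $g\ne3$. The list of small Hurwitz groups gives $g=7$, $q=8$ and $\Gamma=\mathrm{PSL}_2(8)$. The $G_i$ are Sylow $2$-subgroups of $\Gamma$, and so are elementary abelian.

Let $S$ be the stabilizer of a point of $\Omega^\circ$. It has order $7$, so Lemma 1(b) gives $S\subset G_2G_1$. Each nontrivial element of $S$ is thus a product $\tau\sigma$ of involutions $\tau\in G_2$ and $\sigma\in G_1$. Both involutions invert their product, so both normalize $S$.

The normalizer of $S$ in $\mathrm{PSL}_2(8)$ has order $14$, so it contains at most one involution of each $G_i$. There is therefore at most one such product, whereas $S$ has six nontrivial elements.

**Case 2: every $e_i\ge2$.** Now $\gcd(n,q)>1$, so $n\ge q$. Lemmas 5 and 6(b) give $g\le(q-1)^2/4$, and hence $2g-2<q(q-2)/2$. By (4),
$$\rho<\frac q{20}\le\frac n{20}.$$
Then (5) forces $n\in\{7,8\}$ and $\rho=n/6-1$. The value $n=7$ would require $q=7$, but $q$ is composite. So $n=8$ and $\rho=1/3$, and therefore $q=8$.

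We now have $2g-2=|O|/3\ge20$ and $g\le12$. Hence $|\Gamma|=48(g-1)$ equals $480$ or $528$. Lemma 6(a) gives $e_i\ge3$, so $4\mid e_i$.

We finish with Gleason's orbit count, as in [GSV, §2]. The group $H=\langle E_1,E_2\rangle$ acts on the nine points of $\Omega_{12}$. For $i=1,2$, the group $E_i$ fixes $P_i$ and acts semiregularly on the other eight points. The orbit $HP_1$ therefore has size greater than $1$ and congruent to $1$ modulo $4$.

Its size cannot be $9$, since $9\nmid|\Gamma|$. So its size is $5$, and $H$ contains an element of order $5$. This element fixes each of the four remaining points of $\Omega_{12}$. Their stabilizers have order $n=8$, a contradiction.

All cases are excluded, so $C$ cannot have five inner Galois points. This proves Theorem B. ∎
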